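\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\EPf}{\hbox{}\hfill$\Box$\vspace{.4cm}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Aut}{{\rm Aut}}


\begin{document}

\title[Equilateral spectral representations]{Critical eigenvalues,
  equilateral spectral representations and a vanishing minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50 (Primary) 05C62, 05C81, 15A18 (Secondary)}

\begin{abstract}
  Ivrissimtzis and Peyerimhoff showed that, for invariant random walks
  on a finite vertex transitive graph, an eigenvalue of constant
  multiplicity is critical exactly where its spectral representation
  is equilateral. We give a short proof by expanding one vanishing
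  determinant. No eigenfunction or spectral projection is varied, and
  no result of perturbation theory is used. The eigenvalue function
  only needs to be continuous.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note concerns the dependence of the eigenvalues of a random walk
on its transition probabilities. For vertex transitive graphs,
Ivrissimtzis and Peyerimhoff \cite[Theorem 1.3]{IP13} characterised the
critical points of an eigenvalue by the geometry of the associated
\emph{spectral representation}. We reprove their result (Theorem
\ref{thm:main} below) by elementary linear algebra. The idea is to
read constant multiplicity as a rank condition: it forces a minor to
vanish, and this minor contains the derivative of the eigenvalue.

\subsection{Basic notation}

Throughout, $G=(V,E)$ is a finite simple graph with $V=\{1,\dots,n\}$
and $E\neq\emptyset$. Functions on $V$ are identified with vectors in
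$\R^n$. All inner products $\langle\cdot,\cdot\rangle$ and norms
$\Vert\cdot\Vert$ are the standard Euclidean ones.

\subsection{Spectral representations}

Consider a real symmetric $n\times n$ matrix and one of its
eigenvalues, of multiplicity $k$. An orthonormal basis
$\phi_1,\dots,\phi_k$ of the eigenspace defines the \emph{spectral
representation}
$$ \Phi: V\to\R^k, \qquad \Phi(i)=(\phi_1(i),\dots,\phi_k(i)). $$
Another choice of basis changes $\Phi$ by an element of $O(k)$.

\begin{dfn}
  We call $\Phi$ \emph{equilateral} if $\Vert\Phi(i)-\Phi(j)\Vert$
  takes the same value for all $\{i,j\}\in E$.
\end{dfn}

\subsection{Vertex transitive graphs}

Fix a subgroup $\Gamma\subset\Aut(G)$ which is transitive on $V$, and
let $E_1,\dots,E_N$ be its orbits on $E$. By transitivity, every vertex
lies on the same number $m_l\ge1$ of edges of $E_l$. The
$\Gamma$-invariant symmetric random walks which move along an edge at
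each step are parametrised by the simplex
$$ \Delta_\Gamma=\Big\{X=(x_1,\dots,x_N)\in[0,1]^N \;\Big|\;
   \sum_{l=1}^N m_lx_l=1\Big\}. $$
The transition matrix $P_X$ has $(i,j)$-entry $x_l$ if
$\{i,j\}\in E_l$, and all its other entries are zero.

Open sets and derivatives are taken relative to $\Delta_\Gamma$, and
boundary points are allowed. Thus a function $\lambda$ is
differentiable at $X_0$ if it agrees, up to $o(\Vert X-X_0\Vert)$, with
a (necessarily unique) affine function on $\Delta_\Gamma$. The point
$X_0$ is \emph{critical} if this affine function is constant.

\begin{thm} \label{thm:main}
  Let $G$ and $\Gamma$ be as above, $U\subset\Delta_\Gamma$ be open and
  $k\ge1$. Let $\lambda:U\to[-1,1]$ be a continuous function such that
  $\lambda(X)$ is an eigenvalue of $P_X$ of multiplicity $k$ for every
  $X\in U$. Then $\lambda$ is differentiable, and $X_0\in U$ is a
  critical point of $\lambda$ if and only if the spectral
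  representation $\Phi$ of $P_{X_0}$ for the eigenvalue $\lambda(X_0)$
  is equilateral.
\end{thm}

The statement in \cite{IP13} is the case where $G$ is connected,
$k\ge2$ and $\lambda$ is smooth. We will see that $\Phi(V)$ lies on a
sphere about the origin, that all edges of $E_l$ subtend the same angle
$\theta_l\in[0,\pi]$ at the origin, and that
\begin{equation} \label{eq:tangent}
  \lambda(X)=\sum_{l=1}^N m_lx_l\cos\theta_l+O(\Vert X-X_0\Vert^2)
  \qquad\text{as } X\to X_0.
\end{equation}
In other words, \emph{the tangent plane to the graph of $\lambda$ has
height $\cos\theta_l$ over the $l$-th corner of the simplex}. It is
horizontal precisely when these angles agree.

\begin{rmks}
  (a) The proof in \cite{IP13} uses the smooth dependence of the
  spectral projection on $X$. From this it constructs a smooth family
  of orthonormal eigenbases by Gram--Schmidt, differentiates Rayleigh
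  quotients along the family, and compares two edge orbits at a time
  by averaging over $\Gamma$. Here the smooth projections and bases
  are replaced by the Leibniz formula for one determinant, and a
  single sum treats all orbits at once. The fact that symmetry makes
  the edges of an orbit congruent (Lemma \ref{lem:sym}) is common to
  both proofs.

  (b) The ingredients are classical, and our contribution is only the
  short route through them. Lemma \ref{lem:minor} is a case of the
  first order perturbation formula of Rellich and Hellmann--Feynman;
  see \cite[Chapter II]{Kato}, as well as \cite{Bru19} for constant
  multiplicity and \cite{Car18} for an approach by Schur complements.
  Our proof of it adapts the standard computation of the tangent space
  to the variety of matrices of given rank (see \cite[Lecture
  14]{Har92}). Describing a spectral representation by its
  eigenprojection is a standard device of algebraic graph theory (see,
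  e.g., \cite[Section 2]{ACG26}). None of these sources is needed to
  check the proofs below.

  (c) Optimal edge weights for extreme Laplace eigenvalues were
  studied variationally in \cite{JR02} and by means of embeddings in
  \cite{GHW08}. Equilateral embeddings also characterise the
  conformally rigid graphs of Steinerberger and Thomas
  \cite{ST24,GST25}. Recent work on these graphs uses subdifferentials
  and edge orbits \cite{Niu26}, or semidefinite duality for sums of
  extreme eigenvalues \cite{ACG26}. These are results on convex
  optimisation problems, whereas Theorem \ref{thm:main} concerns
  arbitrary critical points of an eigenvalue anywhere in the spectrum.

  (d) The assumption on the multiplicity cannot be dropped. For the
  $4$-cycle with $\Gamma={\mathbb Z}_2\times{\mathbb Z}_2$ preserving
  each pair of opposite edges, the eigenvalues are $\pm1$ and
  $\pm(x_1-x_2)$. The function $x_1-x_2$ has no critical point on
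  $\Delta_\Gamma$. At $(\frac12,\frac12)$, however, its multiplicity
  jumps to two and the spectral representation is a square.
\end{rmks}

\subsection{Structure of the article}

Section \ref{sec:proof} contains the whole proof. The first lemma uses
only the symmetry, the second only the constant multiplicity, and
together they give \eqref{eq:tangent}.

\section{Proof of the main result} \label{sec:proof}

We keep the assumptions of Theorem \ref{thm:main} and fix $X_0\in U$.
Let $\phi_1,\dots,\phi_k$ be the orthonormal eigenfunctions of
$P_{X_0}$ which define $\Phi$. All $O$-terms refer to $X\to X_0$ in
$U$.

\begin{lem} \label{lem:sym}
  We have $\Vert\Phi(i)\Vert^2=k/n$ for all $i\in V$, and there are
  angles $\theta_1,\dots,\theta_N\in[0,\pi]$ with
  $\langle\Phi(i),\Phi(j)\rangle=\frac kn\cos\theta_l$ for all
  $\{i,j\}\in E_l$.
\end{lem}

{\bf Proof:} The matrix $Q=\sum_r\phi_r\phi_r^\top$ has the entries
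$\langle\Phi(i),\Phi(j)\rangle$ and trace $k$. As the orthogonal
projection onto an eigenspace, it is a polynomial in $P_{X_0}$, so
$Q_{\gamma i,\gamma j}=Q_{ij}$ for all $\gamma\in\Gamma$. Hence its
diagonal entries all equal $k/n$, and $Q_{ij}=Q_{ji}$ is constant on
each edge orbit. \EPf

\begin{lem} \label{lem:minor}
  For each $\phi\in\{\phi_1,\dots,\phi_k\}$ we have
  $$ \lambda(X)=\langle P_X\phi,\phi\rangle+O(\Vert X-X_0\Vert^2). $$
\end{lem}

{\bf Proof:} Put $d=n-k$ and $\psi_0=\phi$. Choose orthonormal
eigenfunctions $\psi_1,\dots,\psi_d$ of $P_{X_0}$ with eigenvalues
$\mu_1,\dots,\mu_d$ different from $\lambda(X_0)$, and set
$$ a_{st}(X)=\big\langle (P_X-\lambda(X)\,\Id)\psi_s,\psi_t\big\rangle,
   \qquad 0\le s,t\le d. $$
This $(d+1)\times(d+1)$ matrix is singular, because
$P_X-\lambda(X)\,\Id$ has rank $d$. Its entries are bounded, and for
$s\neq t$ they are
$$ a_{st}(X)=\langle(P_X-P_{X_0})\psi_s,\psi_t\rangle
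   =O(\Vert X-X_0\Vert). $$
Every permutation other than the identity moves at least two indices,
so the Leibniz formula gives
$$ 0=\det\big(a_{st}(X)\big)
    =a_{00}(X)\,a_{11}(X)\cdots a_{dd}(X)+O(\Vert X-X_0\Vert^2). $$
For $s\ge1$, continuity gives $a_{ss}(X)\to\mu_s-\lambda(X_0)\neq0$.
Dividing by these factors leaves $a_{00}(X)=O(\Vert X-X_0\Vert^2)$,
which is the claim. \EPf

{\bf Proof of Theorem \ref{thm:main}:} Each of the $n$ vertices lies on
$m_l$ edges of $E_l$, so Lemma \ref{lem:sym} yields
$$ \frac1k\sum_{r=1}^k\langle P_X\phi_r,\phi_r\rangle
   =\frac1k\sum_{i,j=1}^n(P_X)_{ij}\,\langle\Phi(i),\Phi(j)\rangle
   =\sum_{l=1}^N m_lx_l\cos\theta_l. $$
By Lemma \ref{lem:minor}, the left hand side is
$\lambda(X)+O(\Vert X-X_0\Vert^2)$. This proves \eqref{eq:tangent} and
the differentiability of $\lambda$ at $X_0$. The affine function on the
right takes the value $\cos\theta_l$ at the corner $x_l=1/m_l$ of
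$\Delta_\Gamma$. Therefore $X_0$ is critical if and only if
$\cos\theta_1=\dots=\cos\theta_N$. Since
$$ \Vert\Phi(i)-\Phi(j)\Vert^2=\frac{2k}{n}(1-\cos\theta_l)
   \qquad\text{for }\{i,j\}\in E_l, $$
this holds if and only if $\Phi$ is equilateral. \EPf

\end{document}
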